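\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\bF}{\mathbf F}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\pos}{pos}
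\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\flag}{flag}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{\bfseries Cones generated by random points\\ on intersections of half-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_n$ be the positive hull of $n$ independent uniform points on $K\cap\bS^d$, where $K\subsetneq\R^{d+1}$ is any full-dimensional polyhedral cone. If the lineality space of $K$ has dimension $m$, put $\ell=d+1-\max\{m,1\}$. We show that every joint cumulant of the face numbers and the rescaled missed solid angle of $C_n$ equals a universal constant times $\flag(K)(\log n)^{\ell-1}$, up to an error of order $(\log n)^{\ell-2}$. We identify the local limits of $C_n$, show that the limiting covariance matrix has rank $\lfloor d/2\rfloor+1$, and for $\ell\ge2$ prove a central limit theorem whose rate is optimal for the face numbers. The case $\ell=1$ is the half-sphere model of Kabluchko, Marynych, Temesvari and Th\"ale. The first cumulant of the facet number settles a conjecture of Besau, Gusakova, Reitzner, Sch\"utt, Th\"ale and Werner. We also obtain variance asymptotics for random polytopes in Euclidean polytopes that need not be simple, and a Berry--Esseen bound without iterated logarithms in every dimension.
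\end{abstract}

\tableofcontents

\section{Introduction}

Let $P_n$ be the convex hull of $n$ independent uniform points in a $d$-dimensional polytope $P$, and write $f_i$ for the number of $i$-dimensional faces. B\'ar\'any and Buchta \cite{BB} and Reitzner \cite{Re} proved that
\begin{equation}\label{eq:BB}
\E f_i(P_n)\sim \hat c_{d,i}\,\flag(P)\,(\log n)^{d-1},\qquad n\to\infty,
\end{equation}
where $\flag(P)$ counts the maximal chains of faces of $P$. Random points on a half-sphere behave very differently. B\'ar\'any, Hug, Reitzner and Schneider \cite{BHRS} found that the expected numbers of vertices and facets of their spherical convex hull stay bounded. Kabluchko, Marynych, Temesvari and Th\"ale \cite{KMTT} explained this by a limit theorem. After a linear rescaling, the cone spanned by the points converges to the cone over the convex hull of a Poisson process, and its $f$-vector converges with all moments. Later work on this model includes the evaluation of the limiting expectations \cite{Ka} and an approach to such limit theorems through densities \cite{KTT}.

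A half-sphere is a spherical polytope with one facet, so one may look for a theory that contains both phenomena. Besau, Gusakova, Reitzner, Sch\"utt, Th\"ale and Werner \cite{wedge} conjectured that on an intersection of $j\le d$ half-spheres in general position the expected facet number is asymptotic to $c_{d,j}(\log n)^{j-1}$, with a constant that does not depend on the angles and is the same for a Poisson sample. They proved this for two orthogonal half-spheres. We know of no result for $3\le j\le d$, and of no variance asymptotics or central limit theorem for $2\le j\le d$.

Fluctuations are better understood for Euclidean polytopes, but there are gaps here as well. B\'ar\'any and Reitzner \cite{BR} proved a central limit theorem for Poisson samples, with a rate $(\log n)^{-(d-1)/2}$ multiplied by a power of $\log\log n$. This extra factor has been removed in the plane, by Gusakova, Reitzner and Th\"ale \cite{GRT} for the vertex number and by Th\"ale \cite{Th} also for the area. Calka and Yukich \cite{CY} found the variance asymptotics for \emph{simple} polytopes. They left open the additivity of the variance over flags that is needed for general polytopes; see Remark (vi) in their first section.

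We extend the limit theorems of \cite{KMTT} for the cone, its $f$-vector and its solid angle to every full-dimensional intersection of finitely many half-spheres. Theorem~\ref{thm:local} identifies the local limits of the random cone. Our main result, Theorem~\ref{thm:cum}, gives the asymptotics of all joint cumulants. Theorems~\ref{thm:pos} and~\ref{thm:BE} determine the rank of the limiting covariance matrix and the rate of normal approximation. The conjecture of \cite{wedge} follows for all $j$ (Corollary~\ref{cor:wedge}), and both Euclidean problems above are solved in all dimensions (Corollary~\ref{cor:euclid}).

Several ideas in the proofs come from earlier work. Localization at flags is due to \cite{BB}, and logarithmic coordinates at a simple vertex were used in \cite{Ba,CY}. In the plane, Pardon \cite{Pa} decomposed the hull according to normal directions and used the exponential decay of the overlap of caps. Th\"ale \cite{Th} combined this with the second-order Poincar\'e inequality of \cite{LPS}. Their decomposition uses the cyclic order of directions. Our substitute, which works in any dimension and for any polyhedral cone, is the family of cells in Section~\ref{sec:cells}. The classical $h$-vector count (see \cite[Section 8.3]{Zi}) then turns every face number into a sum over facets, in which each term depends only on the vertices of that facet.

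\medbreak
Section~\ref{sec:main} contains the statements and Section~\ref{sec:back} the tools that we quote. The geometry of caps and the local limit are treated in Section~\ref{sec:geom}, the cumulants in Section~\ref{sec:cum}, and the variance and normal approximation in Section~\ref{sec:normal}. Three elementary lemmas are deferred to Section~\ref{sec:aux}.

\section{Main results}\label{sec:main}

\subsection{Convex hulls on an intersection of half-spheres}

Let $d\ge2$ and let $K\ne\R^{d+1}$ be a polyhedral cone with non-empty interior. Put
$$
L:=K\cap(-K),\qquad m:=\dim L\in\{0,\ldots,d\},\qquad \ell:=d+1-\max\{m,1\}.
$$
A \emph{flag} of $K$ is a maximal chain $\Phi=(F_0\subset F_1\subset\cdots\subset F_\ell=K)$ of faces different from $\{0\}$. Thus $F_0=L$ if $m\ge1$, and $F_0$ is a ray if $m=0$. The number of flags is denoted by $\flag(K)$.

Let $\mu$ be a probability measure on $K\cap\bS^d$ whose density $\varrho$ with respect to spherical Lebesgue measure is strictly positive, Lipschitz, and constant on $L\cap\bS^d$. The main example is the uniform distribution. For independent points $U_1,\ldots,U_n$ with law $\mu$, where $n\ge d+1$, we study the cone $C_n:=\pos\{U_1,\ldots,U_n\}$ and the vector
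$$
\bF_n:=\big(f_0(C_n\cap\bS^d),\ldots,f_{d-1}(C_n\cap\bS^d),\ n\mu(K\setminus C_n)\big)\in\R^{d+1}.
$$
In the \emph{Poisson model} the sample is replaced by a Poisson process with intensity measure $n\mu$; we set $\bF_n=0$ if this process has at most $d$ points.

\subsection{The local limit theorem}

Put $\Y:=\R^m$ if $m\ge1$ and $\Y:=[0,\infty)$ if $m=0$. Define
$$
M:=\Y\times[0,\infty)^\ell\subset\R^{d+1},\qquad \Theta:=\{\theta\in\Y:\|\theta\|=1\},\qquad \X:=\Theta\times(0,\infty)^\ell .
$$
Let $\nu_\infty$ be the measure ${\rm d}\theta\dd x$ on $\X$, where ${\rm d}\theta$ is spherical Lebesgue measure (counting measure if $m\le1$). Let $\Pi$ be a Poisson process with intensity measure $\nu_\infty$.

For each face $F\neq K$ fix a linear functional $x_F$ that is non-negative on $K$ and satisfies $K\cap\{x_F=0\}=F$. Let $y$ be the orthogonal projection onto $L\cong\R^m$ if $m\ge1$, and let $y:=x_{\{0\}}$ if $m=0$. Given a flag $\Phi$, put $x_i:=x_{F_{i-1}}$ for $i=1,\ldots,\ell$, and define the linear maps
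$$
T_{\Phi,\tau}z:=\big(y(z),\e^{\tau_1}x_1(z),\ldots,\e^{\tau_\ell}x_\ell(z)\big),\qquad \tau\in\R^\ell .
$$
They are invertible and send $K$ into $M$; see Section~\ref{sec:coord}. The number
$$
h_\Phi:=\frac{\varrho(z/\|z\|)}{\|z\|^{d+1}\,|\det T_{\Phi,0}|},\qquad z\in F_0,\quad\|y(z)\|=1,
$$
does not depend on $z$. With the convention $\tau_0=0$, we write
$$
\bar\tau:=\tau_1+\cdots+\tau_\ell,\qquad \gap(\tau):=\min_{1\le i\le\ell}(\tau_i-\tau_{i-1}).
$$

\begin{theorem}\label{thm:local}
Let $\Phi$ be a flag and let $\tau=\tau(n)\in\R^\ell$ satisfy $\bar\tau=\log(nh_\Phi)$ and $\gap(\tau)\to\infty$. For every compact $W\subset\inter M$, the law of $(T_{\Phi,\tau}C_n)\cap W$ converges in total variation to that of $(\pos\Pi)\cap W$. If $\ell=1$, the same holds without intersecting with $W$.
\end{theorem}

Write $\omega_j=2\pi^{j/2}/\Gamma(j/2)$. For the uniform distribution on a half-sphere, with $\|x_1\|=1$, we have $h_\Phi=2/\omega_{d+1}$. The points $h_\Phi\theta/x$, $(\theta,x)\in\Pi$, then form a Poisson process on $\R^d$ with intensity $h_\Phi\|v\|^{-d-1}$, so we recover \cite[Theorem 2.1]{KMTT}. For $\ell\ge2$ there is an $(\ell-1)$-parameter family of rescalings, each showing a different part of $C_n$. This family is the source of the logarithms below.

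\subsection{Cumulants of the \texorpdfstring{$f$}{f}-vector and the missed measure}

We denote the $r$th cumulant by $\kappa_r$, so that $\kappa_1$ is the mean and $\kappa_2$ is the variance.

\begin{theorem}\label{thm:cum}
For all $r\in\N$ and $\lambda=(\lambda_0,\ldots,\lambda_d)\in\R^{d+1}$ there is a real number $\gamma_r^{d,m}(\lambda)$, depending only on $r,d,m$ and $\lambda$, such that
$$
\kappa_r\big(\langle\lambda,\bF_n\rangle\big)=\frac{\flag(K)}{\ell!\,(\ell-1)!}\,\gamma_r^{d,m}(\lambda)\,(\log n)^{\ell-1}+O\big((\log n)^{\ell-2}\big),\qquad n\to\infty .
$$
The same formula holds in the Poisson model.
\end{theorem}

The constants are expressed through $\Pi$ in \eqref{eq:gamma}. Joint cumulants are obtained by polarization. For $\ell=1$ the theorem says that all joint moments of $\bF_n$ converge, which includes the moment convergence in \cite[Theorem 2.4]{KMTT}.

Let $\cN$ be the space of those $\lambda$ for which $\lambda_d=0$ and $\sum_{i<d}\lambda_if_i$ is constant on the class of simplicial $d$-polytopes. These are the Dehn--Sommerville relations, and $\dim\cN=d-\lfloor d/2\rfloor$; see \cite[Section 9.2]{Gr}. No other degeneracy appears in the limit.

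\begin{theorem}\label{thm:pos}
We have $\gamma_1^{d,m}(\lambda)>0$ for each standard basis vector $\lambda$. Moreover, $\gamma_2^{d,m}(\lambda)>0$ if and only if $\lambda\notin\cN$. In particular, the quadratic form $\gamma_2^{d,m}$ has rank $\lfloor d/2\rfloor+1$.
\end{theorem}

\subsection{Normal approximation}

For a random variable $X$ with positive finite variance, let $d_{\rm Kol}(X)$ be the supremum distance between the distribution function of $(X-\E X)/\sqrt{\Var X}$ and the standard normal distribution function.

\begin{theorem}\label{thm:BE}
Let $\ell\ge2$ and $\lambda\notin\cN$. Then, in both models,
$$
d_{\rm Kol}\big(\langle\lambda,\bF_n\rangle\big)=O\big((\log n)^{-(\ell-1)/2}\big).
$$
For each single face number there is a lower bound of the same order.
\end{theorem}

By the Cram\'er--Wold device, $(\log n)^{-(\ell-1)/2}(\bF_n-\E\bF_n)$ therefore has a Gaussian limit whose support has dimension $\lfloor d/2\rfloor+1$.

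\subsection{Two special cases}

\subsubsection{Half-spheres in general position}

Suppose that $K$ is the intersection of $j\in\{1,\ldots,d\}$ half-spaces with linearly independent normals. Then $m=d+1-j$, $\ell=j$ and $\flag(K)=j!$. The next statement proves the conjecture of \cite{wedge} and identifies its constant.

\begin{corollary}\label{cor:wedge}
For such $K$ we have, in both models,
$$
\E f_{d-1}(C_n\cap\bS^d)=c_{d,j}(\log n)^{j-1}+O\big((\log n)^{j-2}\big),
$$
with
$$
c_{d,j}=\frac{\omega_{d+1-j}}{d\,(j-1)!}\left(\frac{j\,\Gamma(\frac j2)}{\sqrt2\,\Gamma(\frac{j+1}2)}\right)^{d}\E|\det(W_1,\ldots,W_d)| .
$$
Here $W_1,\ldots,W_d$ are independent vectors in $\R^{d-j}\times[0,\infty)^j$ whose density at $(v,x)$ is proportional to $\exp\{-\frac12\|v\|^2-\frac12(x_1+\cdots+x_j)^2\}$.
\end{corollary}

The formula gives $c_{d,1}=\pi^{d-1/2}\Gamma(\frac{d+1}2)/\Gamma(1+\frac d2)$ and $c_{2,2}=4/3$, in agreement with \cite{BHRS,KMTT} and \cite{wedge}, respectively.

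\subsubsection{Euclidean polytopes}

For a $d$-polytope $P\subset\R^d$ take $K=\pos(\{1\}\times P)$, so that $m=0$, $\ell=d$ and $\flag(K)=\flag(P)$. Radial projection carries the uniform distribution on $\{1\}\times P$ to a measure whose density is proportional to $z_0^{-d-1}$, where $z_0$ is the first coordinate. This density is positive and Lipschitz on $K\cap\bS^d$, so our theorems give the following.

\begin{corollary}\label{cor:euclid}
Let $P$ be any $d$-polytope, and let $X_n$ be one of $f_0(P_n),\ldots,f_{d-1}(P_n)$ and $n\Vol(P\setminus P_n)/\Vol(P)$. There is $\sigma^2>0$, depending only on $d$ and the chosen functional, such that in both models
$$
\Var X_n=\sigma^2\flag(P)(\log n)^{d-1}+O\big((\log n)^{d-2}\big),\qquad d_{\rm Kol}(X_n)=O\big((\log n)^{-(d-1)/2}\big).
$$
Moreover, \eqref{eq:BB} holds with an error $O((\log n)^{d-2})$.
\end{corollary}

\section{Background material}\label{sec:back}

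The letters $c,C$ denote positive constants that may change from line to line. They may depend on $K$, $\mu$, $\lambda$, the fixed auxiliary choices and the orders of the moments involved, but never on $n$, $\tau$ or the cells introduced below. We write $\|\cdot\|_p$ for the $L^p$-norm of a random variable.

\subsection{Poisson processes}

Let $\eta$ be a Poisson process with $\sigma$-finite intensity measure $\nu$. The Mecke equation \cite[Theorem 4.4]{LP} states that for measurable $f\geq0$,
$$
\E\sum_{(z_1,\ldots,z_r)\in\eta^r_{\ne}}f(z_1,\ldots,z_r;\eta)=\int\E f(z_1,\ldots,z_r;\eta+\delta_{z_1}+\cdots+\delta_{z_r})\dd\nu^r .
$$
For a functional $S=S(\eta)$ put $D_zS=S(\eta+\delta_z)-S(\eta)$, and let $D^r_{z_1,\ldots,z_r}$ be the iterated difference. For square-integrable $S$, the Fock space identity \cite[Theorem 18.6]{LP} reads $\E S^2=\sum_{j\ge0}\pi_j$, where $\pi_j=\frac1{j!}\int(\E D^jS)^2\dd\nu^j$. Applying it also to $D^iS$ gives
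\begin{equation}\label{eq:fock}
\Var S=\sum_{j\ge1}\pi_j,\qquad A_i:=\int\E(D^iS)^2\dd\nu^i=\sum_{j\ge1}(j)_i\,\pi_j\quad(i\ge1),
\end{equation}
where $(j)_i=j(j-1)\cdots(j-i+1)$.

Put $a_i=\|D_{z_i}S\|_4$ and $b_{ij}=\|D^2_{z_i,z_j}S\|_4$. Suppose that $\sigma^2=\Var S\in(0,\infty)$ and $A_1<\infty$. By \cite[Theorem 1.2]{LPS} and H\"older's inequality,
\begin{equation}\label{eq:LPS}
d_{\rm Kol}(S)\le C\sigma^{-2}\sqrt{J}+C\sigma^{-4}\|S-\E S\|_4\int a_1^3\dd\nu
\end{equation}
with an absolute constant $C$, where
$$
J=\int a_1^4\dd\nu+\int(a_1^2b_{12}^2+b_{12}^4)\dd\nu^2+\int(a_1a_2b_{13}b_{23}+b_{13}^2b_{23}^2)\dd\nu^3 .
$$

The total variation distance between the binomial law with parameters $n,t$ and the Poisson law with mean $nt$ is at most $t$; see \cite{BH}. Consequently, for any Borel set $W$, our sample and a Poisson process with intensity $n\mu$ can be coupled so that
\begin{equation}\label{eq:BH}
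\P(\text{the two processes differ on }W)\le\mu(W).
\end{equation}

\subsection{Cumulants}

The joint cumulant $\kappa(X_1,\ldots,X_r)$ is multilinear, and its absolute value is at most $C\prod_i\|X_i\|_r$. It vanishes if the variables split into two non-empty independent groups. We have $\kappa_r(X)=\kappa(X,\ldots,X)$.

\subsection{The linear Blaschke--Petkantschin formula}

Let $\nabla(\mathbf z)$ be the $d$-volume of the parallelepiped spanned by $\mathbf z=(z_1,\ldots,z_d)\in(\R^{d+1})^d$. By \cite[Theorem 7.2.1]{SW}, for measurable $f\ge0$,
\begin{equation}\label{eq:BP}
\int_{(\R^{d+1})^d}\ \sum_{u\in\bS^d,\ u\perp\mathbf z}f(\mathbf z,u)\dd\mathbf z=\int_{\bS^d}\int_{(u^\perp)^d}f(\mathbf z,u)\nabla(\mathbf z)\dd\mathbf z\dd u .
\end{equation}
In particular, the normals of hyperplanes spanned by sample points almost surely avoid any fixed null set. We identify normals with linear functionals.

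\section{Proofs: Geometry of caps and the local limit}\label{sec:geom}

\subsection{Flag coordinates}\label{sec:coord}

Fix a finite set $\cG$ of unit vectors with $K=\pos\cG$. Each face is generated by the elements of $\cG$ that it contains. For a flag $\Phi$ and $v\in\cG$ put $\iota_\Phi(v):=\min\{i:v\in F_i\}$. This function takes all of the values $0,\ldots,\ell$ and determines $\Phi$. By definition,
\begin{equation}\label{eq:tri}
x_i(v)>0\ \text{ if }i\le\iota_\Phi(v),\qquad x_i(v)=0\ \text{ if }i>\iota_\Phi(v).
\end{equation}
In particular,
\begin{equation}\label{eq:mono}
0\le x_i\le Cx_j\quad\text{on }K\text{ whenever }j\le i .
\end{equation}
Choose $v_1,\ldots,v_\ell\in\cG$ with $\iota_\Phi(v_i)=i$. The matrix $(x_i(v_j))$ is triangular with positive diagonal, all $x_i$ vanish on $F_0$, and $y$ maps $F_0$ bijectively onto $\Y$. Hence $T_{\Phi,0}$ is invertible and sends $K$ into $M$.

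By polar coordinates, the image of $\mu$ under the chart
\begin{equation}\label{eq:chart}
z\mapsto T_{\Phi,0}z/\|y(z)\|,
\end{equation}
which takes values in $\X$ almost everywhere, has the $\nu_\infty$-density
$$
h(\theta,x)=\ind_K(z)\,\frac{\varrho(z/\|z\|)}{\|z\|^{d+1}|\det T_{\Phi,0}|},\qquad z=T_{\Phi,0}^{-1}(\theta,x).
$$
Put $B_\tau:=\Theta\times\prod_{i=1}^\ell(0,\e^{-\tau_i}]$ and $B(R):=\Theta\times(0,R]^\ell$.

\begin{lemma}\label{lem:density}
If $\gap(\tau)\ge0$, then $\int_{B_\tau}|h-h_\Phi|\dd\nu_\infty\le C\e^{-\bar\tau-\gap(\tau)}$.
\end{lemma}

\begin{proof}
At points of $B_\tau$ with $z\in K$, comparison with $(\theta,0)$ gives $|h-h_\Phi|\le C\|x\|\le C\e^{-\tau_1}$. It remains to bound the measure of the points with $z\notin K$.

Write $z=f+\sum_it_iv_i$ with $f\in\lin F_0$. By \eqref{eq:tri}, $t_i$ is a positive multiple of $x_i$ plus a linear combination of $x_{i+1},\ldots,x_\ell$. Hence there is $\delta>0$ such that the inequalities
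$$
x_1\le\delta,\qquad x_{i+1}\le\delta x_i\quad(1\le i<\ell)
$$
imply $t_i\ge0$ for all $i$. They also imply $f\in F_0$: this is automatic for $m\ge1$, and for $m=0$ we have $y(f)=1-O(\delta)>0$. So they imply $z\in K$. The first inequality fails on a fraction at most $\e^{-\tau_1}/\delta$ of $B_\tau$. Failure of $x_{i+1}\le\delta x_i$ forces $x_i<\e^{-\tau_{i+1}}/\delta$, which holds on a fraction at most $\e^{\tau_i-\tau_{i+1}}/\delta$.
\end{proof}

If $\bar\tau=\log(nh_\Phi)$, let $\nu_\tau$ be the image of $n\mu$ under $z\mapsto T_{\Phi,\tau}z/\|y(z)\|$. Applying the lemma to the vector $(\tau_i-\log R)_i$ gives, for $R\ge1$ and $\gap(\tau)\ge\log R$,
\begin{equation}\label{eq:TV}
|\nu_\tau-\nu_\infty|(B(R))\le CR^{\ell+1}\e^{-\gap(\tau)} .
\end{equation}

\subsection{Proof of Theorem \ref{thm:local}}

Let $P_R:=\pos(\Pi\cap B(R))$, and let $P_R^+$ be the convex cone generated by $P_R$ and the set $M_R:=\{(y,x)\in M:\max_ix_i\ge R\|y\|\}$. Clearly $P_R\subset\pos\Pi\subset P_R^+$. By \eqref{eq:BH} and \eqref{eq:TV}, for fixed $R$ there are couplings under which $P_R\subset T_{\Phi,\tau}C_n\subset P_R^+$ with probability tending to one. It is therefore enough to show that almost surely $P_R\cap W=P_R^+\cap W$ for all large $R$.

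Suppose this fails along a sequence $R\to\infty$. Separation yields points $z_R\in W\cap P_R^+$ and unit functionals $u_R$ with $u_R\ge0$ on $P_R$ and $u_R(z_R)<0$. Then $u_R$ is negative somewhere on $M_R$, so its coefficient of some $x_i$ is less than $1/R$. Passing to a subsequence, we obtain a unit functional $u$ with three properties: $u\ge0$ on $\Pi$, $u\le0$ at a point of $\inter M$, and the coefficient of some $x_i$ in $u$ is non-positive.

It follows that $u<0$ on a non-empty open subset of $\X$, and also on the set swept out from it by increasing $x_i$. Such a set has infinite measure. Using a countable base of $\X$, we see that almost surely all such sets contain points of $\Pi$. This is a contradiction.

If $\ell=1$, then the point $(0,1)\in\Y\times\R$ is almost surely interior to $\pos\Pi$, by \cite[Corollary 4.2]{KMTT}. For large $R$ we then have $M_R\subset P_R$, that is, $P_R=P_R^+$. \qed

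\subsection{Cells in the space of normals}\label{sec:cells}

Let $\nu$ be a $\sigma$-finite measure on a Borel set $E\subset\R^{d+1}$ that vanishes on linear hyperplanes. Consider a countable index set with a pseudometric $\rho$. For each index $\alpha$ let there be given a number $s_\alpha>0$, a Borel set $R_\alpha\subset E$, and a Borel set $Q_\alpha$ of non-zero functionals that is closed under multiplication by positive scalars. We call the $Q_\alpha$ \emph{cells}. The family is \emph{admissible} if the cells are disjoint and
\begin{itemize}
\item[(A1)] $\nu(R_\alpha)\le Cs_\alpha$, and every $u\in Q_\alpha$ satisfies $E\cap\{u\le0\}\subset R_\alpha$ and $\nu\{u<0\}\ge cs_\alpha$;
\item[(A2)] $\nu(R_\alpha\cap R_\beta)\le C\e^{-\rho(\alpha,\beta)}\max\{s_\alpha,s_\beta\}$;
\item[(A3)] $\#\{\beta:\rho(\alpha,\beta)\le t\}\le C(1+t)^\ell$ for all $\alpha$ and $t\ge0$.
\end{itemize}
We shall use two families. In both we write functionals as
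\begin{equation}\label{eq:u}
u=a_1x_1+\cdots+a_\ell x_\ell-\langle b,y\rangle .
\end{equation}

\emph{The model family.} Take $E=\X$ and $\nu=nh_\Phi\nu_\infty$. For $k\in\Z^\ell$ let $Q_k$ consist of the positive multiples of the functionals \eqref{eq:u} with $b\in\Theta$ and $a_i\in[\e^{k_i},\e^{k_i+1})$. Put $R_k=B_k$, $s_k=n\e^{-\bar k}$ and $\rho(k,k')=\max_i|k_i-k_i'|$. This family is admissible, because
\begin{equation}\label{eq:cap}
\nu_\infty\{u<0\}=\frac{V}{a_1\cdots a_\ell},\qquad V:=\frac1{\ell!}\int_\Theta\langle b,\theta\rangle_+^\ell\dd\theta,
\end{equation}
and $\nu_\infty(B_k\cap B_{k'})$ is a constant multiple of $\exp\{-\sum_i\max(k_i,k_i')\}$.

\emph{The family of $K$.} Take $E=K\cap\bS^d$ and $\nu=n\mu$. The cone $K^*$ of functionals that are non-negative on $K$ is pointed, and it spans the space of functionals vanishing on $L$. Each $x_F$ lies in the relative interior of the face of $K^*$ dual to $F$. Hence the $x_F$ with $F\ne L,K$ define a barycentric subdivision of the relative boundary of $K^*$, with one simplicial cone for each flag. Projection along the interior vector $x_L$ turns this subdivision into a complete fan.

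Now $x_L=x_1$ if $m\ge1$, and $x_L=y$ if $m=0$. Thus almost every functional outside $K^*$ is, for exactly one flag, a positive multiple of a unique functional \eqref{eq:u} with
\begin{equation}\label{eq:norm}
\begin{cases}
a_2,\ldots,a_\ell>0,\quad \max\{\|b\|,-a_1\}=1,&\text{if }m\ge1,\\
a_1,\ldots,a_\ell>0,\quad b=1,&\text{if }m=0.
\end{cases}
\end{equation}
Let $\cK:=\{k\in\Z^\ell:0\le k_1\le\cdots\le k_\ell\}$. For $\alpha=(\Phi,k)$ with $k\in\cK$, let $Q_\alpha$ consist of the positive multiples of the functionals that satisfy \eqref{eq:norm} for the flag $\Phi$ and
$$
\lfloor\log\max\{1,a_1,\ldots,a_i\}\rfloor=k_i,\qquad i=1,\ldots,\ell .
$$
These cells are disjoint. A non-zero functional that vanishes at an interior point of $K$ is not in $K^*$. So almost surely every inner facet normal of $C_n$ lies in exactly one cell. With a sufficiently large constant $C_0$, put
$$
s_\alpha:=n\e^{-\bar k},\qquad\psi_\alpha:=\sum_{i=1}^\ell\e^{k_i}x_i,\qquad R_\alpha:=\{z\in K\cap\bS^d:\psi_\alpha(z)\le C_0\}.
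$$
Finally, recalling that $k_0=0$, define
$$
t_v(\alpha):=k_{\iota_\Phi(v)}\quad(v\in\cG),\qquad\rho(\alpha,\beta):=\max_{v\in\cG}|t_v(\alpha)-t_v(\beta)| .
$$
For two cells with the same flag, $\rho$ is the distance of the model family.

\begin{proposition}\label{prop:cells}
The family of $K$ is admissible. Moreover, if $\alpha=(\Phi,k)$ and $\gap(k)>0$, then
\begin{itemize}
\item[(a)] in the coordinates $(y,x)$ of $\Phi$, the cell $Q_\alpha$ equals the model cell $Q_k$;
\item[(b)] every $\beta$ with $\rho(\alpha,\beta)<\gap(k)/2$ has the flag $\Phi$.
\end{itemize}
\end{proposition}

\begin{proof}
For a cone $Z\subset K$, the measure $\mu(Z)$ is comparable to the volume of the intersection of $Z$ with a centred ball of fixed radius. In flag coordinates we also see that, for every fixed $C'$,
\begin{equation}\label{eq:vol}
\Vol\{z\in K:\|z\|\le C',\ \psi_\alpha(z)\le C'\}\le C\e^{-\bar k}.
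\end{equation}

\textsc{Step 1: (A1).} The bound on $\nu(R_\alpha)$ follows from \eqref{eq:vol}. Let $u\in Q_\alpha$ satisfy \eqref{eq:norm}. If $z\in K\cap\bS^d$ and $u(z)\le0$, then $\max\{1,a_j\}x_j(z)\le C$ for all $j$, because $\|b\|\le1$ and $a_1\ge-1$. By \eqref{eq:mono} we get $\e^{k_i}x_i(z)\le C$ for all $i$. Hence $z\in R_\alpha$ if $C_0$ is large enough.

Next, there is a unit vector $z_u\in K$ with $u(z_u)\le-c$. If $\|b\|=1$, take the one in $F_0$ for which $y(z_u)$ is a positive multiple of $b$. Otherwise $m\ge1$ and $a_1=-1$, and we take the unit vector in $F_1\cap L^\perp$. By \eqref{eq:tri}, $u(v_i)\le C\e^{k_i}$. So, for a small constant $\delta$, the functional $u$ is negative on
$$
\Big\{z_u+f+\sum_{i=1}^\ell t_iv_i:\ f\in F_0,\ \|f\|\le\delta,\ 0\le t_i\le\delta\e^{-k_i}\Big\}.
$$
This is a uniformly bounded subset of $K$ with volume at least $c\e^{-\bar k}$.

\textsc{Step 2: (A2).} We may assume that $\rho:=\rho(\alpha,\beta)\ge1$ and, by symmetry, that $\rho=t_v(\beta)-t_v(\alpha)$ for some $v\in\cG$. Then $t_v(\beta)\ge1$, and \eqref{eq:tri} gives
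$$
\psi_\beta(v)\ge c\e^{t_v(\beta)},\qquad\psi_\alpha(v)\le C\e^{t_v(\alpha)} .
$$
Let $Z:=\{z\in K:\|z\|\le1,\ \psi_\alpha(z)\le C_0,\ \psi_\beta(z)\le C_0\}$ and consider the translates
$$
Z+\frac{2C_0j}{\psi_\beta(v)}\,v,\qquad j=0,1,\ldots,\lfloor\e^\rho\rfloor .
$$
They are disjoint, since $0\le\psi_\beta\le C_0$ on $Z$. The coefficient of $v$ is at most $C\e^{-t_v(\alpha)}$, so all of them lie in a set of the form \eqref{eq:vol}. Thus $\Vol(Z)\le C\e^{-\rho-\bar k}$, which gives (A2).

\textsc{Step 3: (A3), (a) and (b).} If $\beta=(\Phi',k')$, then each $k_i'$ equals $t_v(\beta)$ for some $v$ depending only on $\Phi'$ and $i$. This implies (A3).

If $0<k_1<\cdots<k_\ell$, the conditions defining $Q_\alpha$ say exactly that $\lfloor\log a_i\rfloor=k_i$ for all $i$ and $b\in\Theta$. This is (a).

In the situation of (b), $\iota_\Phi(v)<\iota_\Phi(v')$ implies $t_v(\beta)<t_{v'}(\beta)$, and hence $\iota_{\Phi'}(v)<\iota_{\Phi'}(v')$. Every $v$ belongs to a sequence of generators on which $\iota_\Phi$ takes the values $0,\ldots,\ell$. On this sequence $\iota_{\Phi'}$ is strictly increasing with values in $\{0,\ldots,\ell\}$. So $\iota_{\Phi'}=\iota_\Phi$ and $\Phi'=\Phi$.
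\end{proof}

\section{Proofs: Cumulant asymptotics}\label{sec:cum}

\subsection{Reduction to a sum over facets}

Fix $\lambda$, a measure $\nu$ as in Section~\ref{sec:cells}, and linearly independent vectors $\bp,\bq$. Let $z_1,\ldots,z_d$ be linearly independent, and let $u\ne0$ vanish on them. If $u(\bp)>0$, write $\bq=\beta_0\bp+\sum_{j=1}^d\beta_jz_j$. Let $N_+$ and $N_-$ be the numbers of positive and negative terms among $\beta_1,\ldots,\beta_d$, and define the \emph{score}
$$
g(z_1,\ldots,z_d;u):=\sum_{i=0}^{d-1}\frac{\lambda_i}2\left[\binom{N_+}{d-1-i}+\binom{N_-}{d-1-i}\right]+\lambda_d\,\nu(\pos\{z_1,\ldots,z_d,-\bp\}).
$$
If $u(\bp)\le0$, put $g:=0$. The score is unchanged if an invertible linear map is applied to all the data, if $\bp$ or a $z_j$ is multiplied by a positive number, or if $\bq$ is replaced by $t\bq+t'\bp$ with $t\ne0$.

\begin{lemma}\label{lem:score}
Let $P\subset\R^{d+1}$ be a cone over a simplicial $d$-polytope, with $\bp\in\inter P$. Suppose that $\beta_1\cdots\beta_d\ne0$ for each facet. Then the scores of the facets, taken with inner normals, add up to $\sum_{i<d}\lambda_if_i(P\cap\bS^d)+\lambda_d\,\nu(\R^{d+1}\setminus P)$.
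\end{lemma}

\begin{proof}
The projection $\pi$ along $\bp$ maps the proper faces of $P$ onto a complete simplicial fan in $\R^d$. Let $F$ be a face with $i+1$ generators, and let $\xi$ be a relative interior point of $\pi F$. For small $t>0$ the point $\xi+t\pi\bq$ lies in the image of exactly one facet, and this facet contains $F$. Among the facets containing $F$, it is characterized by $\beta_j>0$ for all of its $d-1-i$ generators outside $F$. Hence $f_i$ is the sum of $\binom{N_+}{d-1-i}$ over all facets. Replacing $\bq$ by $-\bq$ gives the same with $N_-$.

For $z\notin P$, the half-line $z+t\bp$, $t>0$, meets $\partial P$ exactly once. Thus, up to finitely many hyperplanes, the cones $\pos\{z_1,\ldots,z_d,-\bp\}$ partition the complement of $P$.
\end{proof}

Given an admissible family and a point configuration $\xi$ in $E$, define
\begin{equation}\label{eq:X}
X_\alpha(\xi):=\sum_{\{z_1,\ldots,z_d\}\subset\xi}\ \sum_u g(z_1,\ldots,z_d;u)\,\ind\{u\in Q_\alpha,\ u\ge0\text{ on }\xi\}.
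\end{equation}
The first sum is over linearly independent $d$-subsets, and the second is over their two unit normals. By (A1), $X_\alpha(\xi)$ depends only on $\xi\cap R_\alpha$, and each score in it has absolute value at most $C(1+s_\alpha)$.

Let $e_d,e_{d+1}$ be the last two unit vectors in the coordinates $(y,x)$. In the model family we take $\bp=e_{d+1}$ and $\bq=e_d$, and we write $Y_k$ for \eqref{eq:X}. In the family of $K$ with $\ell=1$ we take the preimages of these two vectors under $T_{\Phi,0}$, for the unique flag $\Phi$. If $\ell\ge2$, we take any $\bp\in\inter K$, and a vector $\bq$ such that for every flag $x_{\ell-1}$ and $x_\ell$ are linearly independent on $\lin\{\bp,\bq\}$. Almost every $\bq$ has this property.

For the family of $K$ put $S(\xi):=\sum_\alpha X_\alpha(\xi)$, which is a finite sum if $\xi$ is finite. By Lemma~\ref{lem:score}, in both models
\begin{equation}\label{eq:S}
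S=\langle\lambda,\bF_n\rangle\quad\text{almost surely on }\{\bp\in\inter C_n\},\qquad\P(\bp\notin\inter C_n)\le C\e^{-cn}.
\end{equation}
For the second claim, fix $d+1$ small open subsets of $K\cap\bS^d$ such that any choice of one point from each spans a cone with $\bp$ in its interior.

\subsection{Estimates for admissible families}

In this subsection the family is any admissible one, $\eta$ is a Poisson process with intensity $\nu$, and $X_\alpha=X_\alpha(\eta)$. Put $w_\alpha:=s_\alpha\e^{-s_\alpha}\le1$.

\begin{lemma}\label{lem:mom}
For $p\ge1$, $r\ge0$ and arbitrary $\zeta_1,\ldots,\zeta_r\in E$,
$$
\|X_\alpha(\eta+\delta_{\zeta_1}+\cdots+\delta_{\zeta_r})\|_p\le C\e^{-cs_\alpha},\qquad\|X_\alpha\|_p\le Cw_\alpha^c .
$$
\end{lemma}

\begin{proof}
The first variable is bounded in absolute value by $C(1+s_\alpha)(\eta(R_\alpha)+r)^d$, whose $L^{2p}$-norm is at most $C(1+s_\alpha)^{d+1}$. It vanishes unless some $d$ points, taken from $\eta\cap R_\alpha$ and the $\zeta_i$, have a normal $u\in Q_\alpha$ with $\eta\{u<0\}=0$. By the Mecke equation and (A1), this has probability at most $C(1+s_\alpha)^d\e^{-cs_\alpha}$. For $r=0$ the probability is at most $Cs_\alpha^d\e^{-cs_\alpha}$. The Cauchy--Schwarz inequality gives both claims.
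\end{proof}

\begin{lemma}\label{lem:cluster}
If $\{\alpha_1,\ldots,\alpha_r\}$ has $\rho$-diameter $\Delta$, then $|\kappa(X_{\alpha_1},\ldots,X_{\alpha_r})|\le Cw_{\alpha_1}^c\e^{-c\Delta}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:mom} gives the bound $C\prod_iw_{\alpha_i}^c$, which suffices if $\Delta=0$. If $\Delta>0$, split $\{1,\ldots,r\}$ into non-empty sets $I,I'$ such that $\rho(\alpha_i,\alpha_j)\ge\Delta/r$ for $i\in I$ and $j\in I'$. Let $O$ be the intersection of $\bigcup_{i\in I}R_{\alpha_i}$ and $\bigcup_{j\in I'}R_{\alpha_j}$. By (A2), $\nu(O)\le Cs^*\e^{-\Delta/r}$, where $s^*=\max_is_{\alpha_i}$.

Let $\eta'$ be obtained from $\eta$ by resampling it independently on $O$. The groups $(X_{\alpha_i}(\eta))_{i\in I}$ and $(X_{\alpha_j}(\eta'))_{j\in I'}$ are independent, so their joint cumulant is zero. Since $\P(\eta\ne\eta')\le2\nu(O)$, we have $\|X_{\alpha_j}(\eta)-X_{\alpha_j}(\eta')\|_r\le C\nu(O)^{1/(2r)}$. Multilinearity now yields a second bound, $C(s^*\e^{-\Delta/r})^{1/(2r)}$. Take the geometric mean of the two bounds. The power of $s^*$ is absorbed by the corresponding factor $\e^{-cs^*}$.
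\end{proof}

\subsection{Comparison with the model}

Fix a flag $\Phi$. In the chart \eqref{eq:chart}, the Poisson process with intensity $n\mu$ has intensity $nh\dd\nu_\infty$. We couple it with the model process, of intensity $nh_\Phi\nu_\infty$, by taking the points of a single unit-rate process on $\X\times(0,\infty)$ below the graphs of $nh$ and $nh_\Phi$, respectively.

\begin{lemma}\label{lem:compare}
If $\gap(k)>0$, then $\|X_{(\Phi,k)}-Y_k\|_p\le C\e^{-c\gap(k)}$ for every $p\ge1$.
\end{lemma}

\begin{proof}
Put $\eps=\e^{-\gap(k)}$ and $s=s_k$. By Lemma~\ref{lem:mom} we may assume that $\eps$ is small. Multiply each coordinate $x_i$ by $\e^{k_i}$. By Proposition~\ref{prop:cells}(a), both cells become $Q_0$, and both variables depend only on the points in $B:=B(1)$. The two intensity measures become $\nu'$ and $\nu''=sh_\Phi\nu_\infty$, and $|\nu'-\nu''|(B)\le Cs\eps$ by Lemma~\ref{lem:density}. In particular, the processes differ on $B$ with probability at most $Cs\eps$.

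In these coordinates, the scores of $Y_k$ are computed with $e_{d+1}$ and $e_d$. Those of $X_{(\Phi,k)}$ can be computed with vectors
$$
\bp'=e_{d+1}+O(\eps),\qquad\bq'=e_d+O(\eps).
$$
For $\ell=1$ this holds without error terms. For $\ell\ge2$ take $\bp'=T_{\Phi,k}\bp/(\e^{k_\ell}x_\ell(\bp))$ and $\bq'=\e^{-k_{\ell-1}}T_{\Phi,k}\bq_\Phi$, where $\bq_\Phi\in\lin\{\bp,\bq\}$ is defined by $x_{\ell-1}(\bq_\Phi)=1$ and $x_\ell(\bq_\Phi)=0$. Note that $u(\bp')>0$ for $u\in Q_0$.

Call $(z_1,\ldots,z_d)\in B^d$ \emph{bad} if one of the determinants
$$
\det(z_1,\ldots,z_d,e_{d+1}),\qquad\det(z_1,\ldots,z_{j-1},e_d,z_{j+1},\ldots,z_d,e_{d+1})\quad(1\le j\le d)
$$
has absolute value less than $\eps^{1/4}$. By Lemma~\ref{lem:slab}, the model process contains a bad tuple of distinct points with probability at most $Cs^d\eps^c$.

Consider a tuple that is not bad and has a normal in $Q_0$. Replacing $e_{d+1},e_d$ by $\bp',\bq'$ changes none of the signs of these determinants. By Cramer's rule, $N_+$ and $N_-$ are the same in both scores. Further, let $(\varphi_j)$ and $(\varphi_j')$ be the bases dual to $(z_1,\ldots,z_d,-e_{d+1})$ and $(z_1,\ldots,z_d,-\bp')$. Then $c\le\|\varphi_j\|\le C\eps^{-1/4}$, and therefore $\|\varphi_j-\varphi_j'\|\le C\eps^{1/2}$. Within $B$, the symmetric difference of the cones spanned by the two bases is contained in $\bigcup_j\{|\varphi_j|\le C\eps^{1/2}\}$. Neither cone meets $\X\setminus B$. By Lemma~\ref{lem:slab} and the bound on $|\nu'-\nu''|(B)$, the two scores differ by at most $Cs\eps^{1/2}$.

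Thus, outside an event of probability at most $C(1+s)^d\eps^c$, we have $|X_{(\Phi,k)}-Y_k|\le Cs\eps^{1/2}N^d$, where $N$ is the number of model points in $B$. Using Lemma~\ref{lem:mom} on the exceptional event, we get $\|X_{(\Phi,k)}-Y_k\|_p\le C(1+s)^{d+1}\eps^c$. The same norm is at most $C\e^{-cs}$ by Lemma~\ref{lem:mom}. The geometric mean of these bounds gives the claim.
\end{proof}

\subsection{De-Poissonization}

From now on $\eta$ has intensity $n\mu$, and $S=S(\eta)$.

\begin{lemma}\label{lem:depo}
In either model, $\bF_n$ and $S$ can be coupled so that $\P(\langle\lambda,\bF_n\rangle\ne S)\le Cn^{-c}$. Moreover, $\kappa_r(\langle\lambda,\bF_n\rangle)=\kappa_r(S)+O(n^{-c})$ for each $r$.
\end{lemma}

\begin{proof}
Let $t_n=(\log n)^2$, and let $W_n$ be the union of the $R_\alpha$ with $s_\alpha\le t_n$. Then
$$
\mu(W_n)\le C\sum_{N\ge\log(n/t_n)}(1+N)^{\ell-1}\e^{-N}\le C(\log n)^{\ell+1}/n .
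$$
Let $\xi$ be either $\eta$ or the sample of size $n$. Call $\xi$ regular if $\bp\in\inter\pos\xi$ and no inner facet normal lies in a cell with $s_\alpha>t_n$. By \eqref{eq:S}, (A1) and a union bound over $d$-tuples, $\xi$ fails to be regular with probability at most $Cn^d\e^{-ct_n}$.

For regular $\xi$, both $S(\xi)$ and $\langle\lambda,\bF_n\rangle$ equal $\sum_{s_\alpha\le t_n}X_\alpha(\xi)$. This is a function of $\xi\cap W_n$, of absolute value at most $Ct_n\,\xi(W_n)^d$. The coupling therefore follows from \eqref{eq:BH}. For every $\xi$, both variables are at most $Cn(1+\#\xi)^d$ in absolute value. Hence their $L^p$-norms are bounded by powers of $\log n$. The Cauchy--Schwarz inequality gives $\|\langle\lambda,\bF_n\rangle-S\|_r\le Cn^{-c}$, and multilinearity of cumulants finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cum}}

\textsc{Step 1: The constants.} In the model family put
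$$
Z_j:=\sum_{N\in\Z}Y_{(j,N)},\qquad j\in\Z^{\ell-1}.
$$
By Lemma~\ref{lem:mom}, the series converges in every $L^p$. The cells that contribute to $Z_j$ place no restriction on $a_\ell>0$. Multiplying $x_\ell$ by $nh_\Phi$ therefore preserves their union and the scores, and turns the model process into $\Pi$. So the law of the family $(Z_j)$ depends only on $d,m,\lambda$. Define
\begin{equation}\label{eq:gamma}
\gamma_r^{d,m}(\lambda):=\sum_{j_2,\ldots,j_r\in\Z^{\ell-1}}\kappa(Z_0,Z_{j_2},\ldots,Z_{j_r}).
\end{equation}
Positive diagonal maps in $x$ with determinant one preserve the model. Hence the sum
$$
H_N:=\sum_{k^{(2)},\ldots,k^{(r)}\in\Z^\ell}\kappa(Y_k,Y_{k^{(2)}},\ldots,Y_{k^{(r)}})
$$
depends on $k$ only through $N=\bar k$. (It also depends on $n$ and $\Phi$.) By Lemma~\ref{lem:cluster} and (A3), all these sums converge absolutely. Since $w_k\le C\e^{-|\bar k-\log n|}$, we have
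\begin{equation}\label{eq:H}
|H_N|\le C\e^{-c|N-\log n|},\qquad\sum_{N\in\Z}H_N=\gamma_r^{d,m}(\lambda).
\end{equation}

\textsc{Step 2: One cell.} We have $\kappa_r(S)=\sum_\alpha G_\alpha$, where
$$
G_\alpha:=\sum_{\alpha_2,\ldots,\alpha_r}\kappa(X_\alpha,X_{\alpha_2},\ldots,X_{\alpha_r}).
$$
We claim that for $\alpha=(\Phi,k)$,
\begin{equation}\label{eq:GH}
|G_\alpha-H_{\bar k}|\le Cw_k^c\,\e^{-c\gap(k)} .
\end{equation}
If $\gap(k)=0$, this follows from Lemma~\ref{lem:cluster} and (A3). In general the same two facts show that, in both sums, the terms whose indices have diameter greater than $\gap(k)/4$ contribute at most the right-hand side of \eqref{eq:GH}.

Let $\gap(k)>0$. By Proposition~\ref{prop:cells}(b), the remaining terms of $G_\alpha$ involve only the flag $\Phi$. Every $k'\in\Z^\ell$ within distance $\gap(k)/4$ of $k$ satisfies $\gap(k')\ge\gap(k)/2$, and so belongs to $\cK$. The remaining terms of the two sums are thus in bijection. Corresponding terms differ by at most $C\e^{-c\gap(k)}$ by Lemma~\ref{lem:compare}, and by at most $Cw_k^c$ by Lemma~\ref{lem:mom}. Their number is bounded by a polynomial in $\gap(k)$. This proves \eqref{eq:GH}.

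\textsc{Step 3: Summation.} Fix $\Phi$. By \eqref{eq:H}, \eqref{eq:GH} and Lemma~\ref{lem:count},
\begin{align*}
\sum_{k\in\cK}G_{(\Phi,k)}&=\sum_{N\ge0}\frac{N^{\ell-1}}{\ell!(\ell-1)!}H_N+O\Big(\sum_{N\ge0}(1+N)^{\ell-2}\e^{-c|N-\log n|}\Big)\\
&=\frac{(\log n)^{\ell-1}}{\ell!(\ell-1)!}\,\gamma_r^{d,m}(\lambda)+O\big((\log n)^{\ell-2}\big).
\end{align*}
In the second line we expanded $N^{\ell-1}$ around $\log n$ and used \eqref{eq:H} again. Summing over the flags and applying Lemma~\ref{lem:depo} completes the proof. \qed

\begin{remark}
For $\ell=1$ there is a single variable $Z_0$. By Lemma~\ref{lem:score} it is the corresponding functional of $\pos\Pi$, and \eqref{eq:gamma} is its $r$th cumulant. For $m=1$ the model splits into two independent copies of the model with $m=0$, so $\gamma_r^{d,1}=2\gamma_r^{d,0}$.
\end{remark}

\subsection{The facet constant: Proof of Corollary \ref{cor:wedge}}

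Here $\ell=j$ and $m=d+1-j\ge1$. For the facet number, the score in the model equals one. By Theorem~\ref{thm:cum}, $c_{d,j}=\E Z_0/(j-1)!$. The variable $Z_0$ counts the $d$-subsets of $\Pi$ with a normal \eqref{eq:u} that is non-negative on $\Pi$ and has $b\in\Theta$ and $a\in A:=[1,\e)^{j-1}\times(0,\infty)$.

Put $I_t=\int_0^\infty r^t\e^{-r^2/2}\dd r=2^{(t-1)/2}\Gamma(\frac{t+1}2)$. For integrands that are homogeneous of degree zero, $\nu_\infty$ can be replaced by the measure with Lebesgue density $\phi(y,x)=I_d^{-1}\e^{-\|y\|^2/2}\ind_M(y,x)$. In particular, the constant in \eqref{eq:cap} is
$$
V=\frac{(2\pi)^{(m-1)/2}I_j}{j!\,I_d}.
$$
Apply the Mecke equation and \eqref{eq:BP}, and parametrize the normals by $u=(-b,a)$ with $b\in\Theta$. Radial projection to $\bS^d$ has Jacobian $\|u\|^{-d-1}$, so
$$
\E Z_0=\frac1{d!}\int_\Theta\int_A\e^{-V/(a_1\cdots a_j)}\,\|u\|^{-d-1}\int_{(u^\perp)^d}\nabla(\mathbf z)\prod_{i=1}^d\phi(z_i)\dd\mathbf z\dd a\dd b .
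$$
On $u^\perp$ we have $\langle b,y\rangle=\langle a,x\rangle$. We use the coordinates $(v,x)$, where $v$ is the component of $y$ orthogonal to $b$. Each of the $d$ volume elements, and also $\nabla$, contributes a factor $\|u\|$. After substituting $x_i\mapsto x_i/a_i$, the inner integral times $\|u\|^{-d-1}$ becomes
$$
(a_1\cdots a_j)^{-d-1}\left(\frac{(2\pi)^{(m-1)/2}I_{j-1}}{(j-1)!\,I_d}\right)^d\E|\det(W_1,\ldots,W_d)| .
$$
Finally, $\int_A(a_1\cdots a_j)^{-d-1}\e^{-V/(a_1\cdots a_j)}\dd a=(d-1)!\,V^{-d}$. Hence
$$
\E Z_0=\frac{\omega_m}{d}\Big(\frac{jI_{j-1}}{I_j}\Big)^d\,\E|\det(W_1,\ldots,W_d)|,
$$
which gives the stated constant. \qed

\section{Proofs: Variance and normal approximation}\label{sec:normal}

Throughout this section $\Lambda:=(\log n)^{\ell-1}$.

\subsection{Integrals of difference operators}

\begin{lemma}\label{lem:diff}
Let $J_1,\ldots,J_q$ be non-empty sets, not necessarily distinct, whose union is $\{1,\ldots,r\}$ and whose intersection graph is connected. For every $p\ge1$, with $\nu=n\mu$,
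$$
\int\prod_{j=1}^q\big\|D^{|J_j|}_{(z_i)_{i\in J_j}}S\big\|_p\ \nu({\rm d}z_1)\cdots\nu({\rm d}z_r)\le C\Lambda .
$$
\end{lemma}

\begin{proof}
A difference of $X_\alpha$ vanishes unless all the added points lie in $R_\alpha$. Its $L^p$-norm is at most $C\e^{-cs_\alpha}$ by Lemma~\ref{lem:mom}. So the integral is at most
$$
C\sum_{\alpha_1,\ldots,\alpha_q}\ \prod_{j=1}^q\e^{-cs_{\alpha_j}}\prod_{i=1}^r\nu\Big(\bigcap_{j:\,i\in J_j}R_{\alpha_j}\Big).
$$
Let $\Delta$ be the diameter of the indices and $s^*=\max_js_{\alpha_j}$. Every factor in the last product is at most $Cs^*$, and one is at most $Cs_{\alpha_1}$. By connectedness and (A2), one is at most $Cs^*\e^{-\Delta/q}$. That product is therefore at most $C(1+s^*)^r(s_{\alpha_1}\e^{-\Delta/q})^{1/2}$, and the whole summand is at most $Cw_{\alpha_1}^c\e^{-c\Delta}$. By (A3) and Lemma~\ref{lem:count}, the sum is at most $C\sum_\alpha w_\alpha^c\le C\Lambda$.
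\end{proof}

\subsection{Proof of Theorem \ref{thm:pos}}

If $\lambda\in\cN$, then $\langle\lambda,\bF_n\rangle$ is almost surely constant for samples of size $n\ge d+1$, so $\gamma_2^{d,m}(\lambda)=0$. Let $\lambda\notin\cN$. We construct a local modification that changes $\langle\lambda,\bF_n\rangle$, and show that it is available at $c\Lambda$ disjoint places. To deduce a variance bound we use a higher-order version of an argument of Schulte and Trapp \cite{ST}; see also \cite[Section 5]{LPS}.

\medskip
\textsc{Step 1: A facet and its neighbours.} Call a functional \eqref{eq:u} on $M$ \emph{local} if all $a_i>0$ and $b\in\Y\setminus\{0\}$. This is an open condition, and it implies $\X\cap\{u\le0\}\subset B(R)$ for some $R$, locally uniformly in $u$.

Fix a local $u_0$ with $u_0(e_{d+1})=1$, and linearly independent $z_1,\ldots,z_d\in\X\cap\{u_0=0\}$. Let $\varphi_1,\ldots,\varphi_d,u_0$ be the basis dual to $z_1,\ldots,z_d,e_{d+1}$. For small $\delta\in(0,1)$ put
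$$
u_i:=u_0+\delta\varphi_i,\qquad z_i':=\sum_{j\ne i}z_j-\delta z_i+\delta^2e_{d+1},\qquad\zeta:=\sum_{j=1}^dz_j-\delta^2e_{d+1}.
$$
The $u_i$ are local, and the new points lie in $\inter M$ and have $y\ne0$. Among the $2d$ points $z_j,z_j'$, the functional $u_0$ vanishes at $z_1,\ldots,z_d$ and is positive at the others. For $i\ge1$, $u_i$ vanishes at $z_i'$ and at the $z_j$ with $j\neq i$, and is positive at the others. So $G:=\pos\{z_1,\ldots,z_d\}$ is a facet of the cone spanned by these points, and its $d$ neighbours have the inner normals $u_1,\ldots,u_d$. Moreover,
$$
\zeta\in\Sigma:=\{u_0<0,\ u_1>0,\ldots,u_d>0\}.
$$

\textsc{Step 2: The modification.} Every simplicial $d$-polytope has a realization as a cone
$$
Q=\pos\{z_1,\ldots,z_d,\zeta_1,\ldots,\zeta_r\},\qquad\zeta_1,\ldots,\zeta_r\in\Sigma\cap\inter M .
$$
Indeed, take a cone over the polytope, the generators $g_1,\ldots,g_d$ of a facet, and an interior vector $g_0$. For large $t$, all other generators have positive coordinates in the basis $g_0-t\sum_{j\geq 1} g_j,g_1,\ldots,g_d$. Map this basis to $\zeta,z_1,\ldots,z_d$.

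By Lemma~\ref{lem:glue}, attaching $Q$ along $G$ changes our functional, with the missed measure taken with respect to $\nu_\infty$, by
$$
\delta_0:=\sum_{i<d}\lambda_i\Big(f_i(Q\cap\bS^d)-\binom d{i+1}-\ind\{i=d-1\}\Big)-\lambda_d\,\nu_\infty(Q).
$$
We can choose $Q$ with $\delta_0\ne0$. If $\lambda_d=0$, this holds because $\lambda\notin\cN$. If $\lambda_d\ne0$, take $r=1$ and $\zeta_1=\sum_jz_j-te_{d+1}$, and note that $\nu_\infty(Q)$ is finite and strictly increasing in $t\in(0,\delta^2]$.

Rescale the points $z_i',\zeta_i$ so that they lie in $\X$. Choose small disjoint neighbourhoods $O_1,\ldots,O_{2d}$ of the points $z_i,z_i'$ and $O_1',\ldots,O_r'$ of the $\zeta_i$, with compact closures in $\X$. Strict inequalities and the combinatorial type of a simplicial polytope are stable under small perturbations. So we may assume that, when the points move in these neighbourhoods, the facet $G$ and its neighbours persist, the $\zeta_i$ stay in the corresponding set $\Sigma$, and $\delta_0$ changes by at most $|\delta_0|/4$. Choose $R\geq 1$ so that $B(R)$ contains the neighbourhoods and all the perturbed sets $\X\cap\{u_i\le0\}$, $0\le i\le d$.

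\medskip
\textsc{Step 3: Many locations.} Fix a flag $\Phi$ and a large constant $t_0$. Consider the $\tau\in\R^\ell$ with
$$
\bar\tau=\log(nh_\Phi),\qquad\gap(\tau)\ge t_0,\qquad\tau_1,\ldots,\tau_{\ell-1}\in t_0\Z .
$$
For large $n$ there are at least $c\Lambda$ of them. Pull the neighbourhoods and $B(R)$ back to $K\cap\bS^d$ by the map $z\mapsto T_{\Phi,\tau}z/\|y(z)\|$, and mark the preimages with a superscript $\tau$. Since each $\log x_i$ is bounded on the neighbourhoods, their preimages for distinct $\tau$ are disjoint if $t_0$ is large. By \eqref{eq:TV}, we may also make $|\nu_\tau-\nu_\infty|(B(R))$ as small as we wish. In particular, $c\le n\mu(O_i'^{\,\tau})\le C$.

Let $\Omega_\tau$ be the event that $\eta$ has exactly one point in each $O_i^\tau$, has no other point in $B(R)^\tau$, and satisfies $\bp\in\inter\pos\eta$. Then $\P(\Omega_\tau)\ge c$ for large $n$. On $\Omega_\tau$, the perturbed facet $G$ and its neighbours are facets of $T_{\Phi,\tau}\pos\eta$. By Lemmas~\ref{lem:score} and~\ref{lem:glue}, for almost all $(\zeta_1,\ldots,\zeta_r)\in\prod_iO_i'^{\,\tau}$, we have almost surely on $\Omega_\tau$
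$$
\frac{|\delta_0|}2\le\Big|S\Big(\eta+\sum_i\delta_{\zeta_i}\Big)-S(\eta)\Big|=\Big|\sum_{\emptyset\ne J\subset\{1,\ldots,r\}}D^{|J|}_{(\zeta_i)_{i\in J}}S\Big| .
$$
Square this, take expectations, integrate over the $\zeta_i$ with respect to $n\mu$, and sum over $\tau$. In the notation of \eqref{eq:fock} we obtain $A_1+\cdots+A_r\ge c\Lambda$. On the other hand, $A_{r+1}\le C\Lambda$ by Lemma~\ref{lem:diff}.

For each $\eps>0$ there is $C_\eps$ such that $\sum_{i=1}^r(j)_i\le C_\eps+\eps(j)_{r+1}$ for all $j\ge1$. So \eqref{eq:fock} gives
$$
c\Lambda\le C_\eps\Var S+\eps C\Lambda .
$$
Choosing $\eps$ small yields $\Var S\ge c\Lambda$, and hence $\gamma_2^{d,m}(\lambda)>0$.

\medskip
\textsc{Step 4: The means.} On $\Omega_\tau$ the hull has a vertex in $O_1^\tau$. Thus $\E f_0\ge c\Lambda$ in the Poisson model, and $f_i\ge f_0/(i+1)$ gives the same bound for all face numbers. By the Mecke equation, the expected number of vertices equals $n\E\mu(K\setminus\pos\eta)$. This covers the last coordinate. \qed

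\subsection{Proof of Theorem \ref{thm:BE}}

By Theorems~\ref{thm:cum} and~\ref{thm:pos} and Lemma~\ref{lem:depo}, $\sigma^2=\Var S$ lies between $c\Lambda$ and $C\Lambda$ for large $n$, and
$$
\|S-\E S\|_4^4=\kappa_4(S)+3\sigma^4\le C\Lambda^2 .
$$
Lemma~\ref{lem:diff} bounds $A_1$ and every integral in \eqref{eq:LPS} by $C\Lambda$. Hence $d_{\rm Kol}(S)\le C\Lambda^{-1/2}$. By Lemma~\ref{lem:depo}, replacing $S$ by $\langle\lambda,\bF_n\rangle$ changes the distribution function, the mean and the variance by $O(n^{-c})$. This proves the upper bound.

A face number is integer-valued. If its standard deviation is $\sigma$, Chebyshev's inequality shows that it has an atom of mass at least $\frac34(4\sigma+1)^{-1}$. Its Kolmogorov distance from any continuous law is at least half of this mass, which is the lower bound. \qed

\section{Auxiliary lemmas}\label{sec:aux}

\begin{lemma}\label{lem:count}
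For integers $N\ge0$,
$$
\#\{k\in\cK:\bar k=N\}=\frac{N^{\ell-1}}{\ell!(\ell-1)!}+O\big((1+N)^{\ell-2}\big),\qquad\sum_{k\in\cK,\ \bar k=N}\e^{-c\gap(k)}\le C(1+N)^{\ell-2}.
$$
\end{lemma}

\begin{proof}
Both claims are clear for $\ell=1$, so let $\ell\ge2$. In terms of the increments $n_i=k_i-k_{i-1}\ge0$, the constraint is $\sum_i(\ell+1-i)n_i=N$. Once one increment is prescribed, there are at most $(1+N)^{\ell-2}$ solutions. Summing over the position and the value of the smallest increment proves the second claim.

There are $\binom{N+\ell-1}{\ell-1}$ non-negative integer vectors of length $\ell$ with sum $N$. Of these, $O((1+N)^{\ell-2})$ have two equal entries. The others fall into permutation classes of size $\ell!$, each with one member in $\cK$. This proves the first claim.
\end{proof}

\begin{lemma}\label{lem:slab}
For each functional $\varphi\ne0$ and $t>0$ we have $\nu_\infty\{z\in B(1):|\varphi(z)|\le t\|\varphi\|\}\le Ct$. For $t\le1$, each of the determinants in the proof of Lemma~\ref{lem:compare} has absolute value less than $t$ on a subset of $B(1)^d$ of $\nu_\infty^d$-measure at most $Ct^{1/d}$.
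\end{lemma}

\begin{proof}
In the coordinates $(r,z)\mapsto rz$, Lebesgue measure on $M$ is $r^d\dd r\,\nu_\infty({\rm d}z)$. Multiplying the first set by all $r\in[1,2]$ gives a uniformly bounded subset of a slab of width $4t$. This proves the first claim.

The absolute value of each determinant is a product of at most $d$ distances. Each is the distance from some $z_i$ to the proper subspace spanned by the unit vectors and the preceding $z_j$ that occur in the determinant. If the product is less than $t$, one of the distances is less than $t^{1/d}$. Apply the first claim and Fubini's theorem.
\end{proof}

The last lemma is the usual connected sum construction for polytopes; see \cite{Zi}.

\begin{lemma}\label{lem:glue}
Let $P$ and $Q$ be cones over simplicial $d$-polytopes with a common facet $G$, whose generators all lie in one open half-space. Let $u_0$ be the inner normal of $P$ at $G$, and let $u_1,\ldots,u_d$ be the inner normals of the neighbouring facets of $P$. Suppose that the generators of $Q$ outside $G$ lie in $\{u_0<0,\ u_1>0,\ldots,u_d>0\}$. Then $P\cup Q$ is convex, $P\cap Q=G$, and for $0\le i\le d-1$,
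$$
f_i\big((P\cup Q)\cap\bS^d\big)=f_i(P\cap\bS^d)+f_i(Q\cap\bS^d)-\binom d{i+1}-\ind\{i=d-1\}.
$$
\end{lemma}

\begin{proof}
We have $G=\{u_0=0,\ u_1\ge0,\ldots,u_d\ge0\}$. The cones lie on opposite sides of $\{u_0=0\}$, and $u_1,\ldots,u_d\ge0$ on both. So every segment from $P$ to $Q$ meets $G$, and the union is convex.

A segment from a generator of $P$ outside $G$ to a generator of $Q$ outside $G$ meets the relative interior of $G$, which is interior to $P\cup Q$. No proper face of the union therefore contains two such generators. It follows that the proper faces of $P\cup Q$ are those of $P$ and $Q$ other than $G$. The proper faces of $G$ are shared, and counting gives the formula.
\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{BB} I.~B\'ar\'any and C.~Buchta. Random polytopes in a convex polytope, independence of shape, and concentration of vertices. \emph{Math. Ann.} 297 (1993), 467--497.

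\bibitem{BHRS} I.~B\'ar\'any, D.~Hug, M.~Reitzner and R.~Schneider. Random points in halfspheres. \emph{Random Structures Algorithms} 50 (2017), 3--22.

\bibitem{BR} I.~B\'ar\'any and M.~Reitzner. Poisson polytopes. \emph{Ann. Probab.} 38 (2010), 1507--1531.

\bibitem{BH} A.~D.~Barbour and P.~Hall. On the rate of Poisson convergence. \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984), 473--480.

\bibitem{Ba} Yu.~Baryshnikov. Supporting-points processes and some of their applications. \emph{Probab. Theory Related Fields} 117 (2000), 163--182.

\bibitem{wedge} F.~Besau, A.~Gusakova, M.~Reitzner, C.~Sch\"utt, C.~Th\"ale and E.~M.~Werner. Spherical convex hull of random points on a wedge. \emph{Math. Ann.} 389 (2024), 2289--2316.

\bibitem{CY} P.~Calka and J.~E.~Yukich. Variance asymptotics and scaling limits for random polytopes. \emph{Adv. Math.} 304 (2017), 1--55.

\bibitem{Gr} B.~Gr\"unbaum. \emph{Convex Polytopes}. 2nd edition, Springer, 2003.

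\bibitem{GRT} A.~Gusakova, M.~Reitzner and C.~Th\"ale. Variance expansion and Berry--Esseen bound for the number of vertices of a random polygon in a polygon. \emph{Ann. H. Lebesgue} 6 (2023), 875--906.

\bibitem{Ka} Z.~Kabluchko. Expected $f$-vector of the Poisson zero polytope and random convex hulls in the half-sphere. \emph{Mathematika} 66 (2020), 1028--1053.

\bibitem{KMTT} Z.~Kabluchko, A.~Marynych, D.~Temesvari and C.~Th\"ale. Cones generated by random points on half-spheres and convex hulls of Poisson point processes. \emph{Probab. Theory Related Fields} 175 (2019), 1021--1061; arXiv:1801.08008.

\bibitem{KTT} Z.~Kabluchko, D.~Temesvari and C.~Th\"ale. A new approach to weak convergence of random cones and polytopes. arXiv:2003.04001, 2020.

\bibitem{LPS} G.~Last, G.~Peccati and M.~Schulte. Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization. \emph{Probab. Theory Related Fields} 165 (2016), 667--723.

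\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Pa} J.~Pardon. Central limit theorems for random polygons in an arbitrary convex set. \emph{Ann. Probab.} 39 (2011), 881--903.

\bibitem{Re} M.~Reitzner. The combinatorial structure of random polytopes. \emph{Adv. Math.} 191 (2005), 178--208.

\bibitem{SW} R.~Schneider and W.~Weil. \emph{Stochastic and Integral Geometry}. Springer, 2008.

\bibitem{ST} M.~Schulte and V.~Trapp. Lower bounds for variances of Poisson functionals. \emph{Electron. J. Probab.} 29 (2024).

\bibitem{Th} C.~Th\"ale. Uniform Berry--Esseen bounds for random polygons. arXiv:2612.00369, 2026.

\bibitem{Zi} G.~M.~Ziegler. \emph{Lectures on Polytopes}. Springer, 1995.

\end{thebibliography}

\end{document}
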